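\documentclass[oneside,article]{memoir}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\counterwithout{section}{chapter}
\setsecnumdepth{subsection}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\walk}{\mathrm{walk}}

\begin{document}

\title{Block gluing of homshifts depends on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $d$, we construct a finite graph $H$ such that the homomorphisms $\ZZ^d \to H$ form a strongly irreducible shift, while the homomorphisms $\ZZ^{d+1} \to H$ form a shift that is not block gluing and whose gap function grows at the largest possible rate.
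This solves a problem of Chandgotia and Marcus.
The graphs are many-ended versions of the long double mapping cylinders used by Carranza and Kapulkin in discrete homotopy theory.
\end{abstract}

\tableofcontents*

\section*{Introduction}

A finite graph $H$ determines a shift of finite type in every dimension $d$: the \emph{homshift} $X^d_H$, whose points are the graph homomorphisms from the grid $\ZZ^d$ to $H$.
Proper colorings and the hard square model arise in this way.
Much of the theory of such shifts rests on mixing conditions, which allow two patterns to be placed in one configuration whenever they are a fixed distance apart.
A shift is \emph{strongly irreducible} if this is possible for patterns of all shapes, and \emph{block gluing} if it is possible for rectangular ones.
The weaker condition already has substantial consequences for factor maps \cite{BPS10} and, in the plane, for the computation of entropy \cite{PS15}.

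Since one graph serves in all dimensions, it is natural to ask how these conditions vary with $d$.
Both pass from $d+1$ to $d$.
Strong irreducibility need not pass the other way, as proper $q$-colorings have it exactly when $q \geq d+2$ \cite{ABCMS21}.
These examples say nothing about block gluing, which holds for $q \geq 4$ in every dimension.
The graphs that Chandgotia and Marcus showed to be block gluing are likewise so for all $d$, and they posed the following problem.

\begin{problem*}[{\cite[\S 6]{CM18}}]
Find a graph $H$ for which $X^2_H$ is block gluing and $X^3_H$ is not.
\end{problem*}

Later work has concentrated on the plane and on the \emph{gap function}, which records the distance needed to glue two blocks of side $n$.
For a connected non-bipartite graph, the gap is always $O(n)$.
Gangloff, Hellouin de Menibus, and Oprocha \cite{GHO22} proved that for $d = 2$ it is either linear or at most logarithmic.
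Together with Chandgotia \cite{CGHO25}, they expressed this alternative through the fundamental group of the graph with its squares filled in, and proved it undecidable.
That group does not help with the problem above, since an infinite fundamental group obstructs block gluing in all dimensions $d \geq 2$ at once.
To our knowledge, the problem has remained open.

We solve it in every dimension, with a stronger conclusion on each side.

\begin{theorem*}[cf.~Theorem~\ref{main}]
For every $d \geq 1$, there is a finite graph $H$ such that $X^d_H$ is strongly irreducible, and even has the finite extension property, while the gap function of $X^{d+1}_H$ is $\Theta(n)$.
\end{theorem*}

The obstruction in dimension $d+1$ is a conserved quantity.
A cocycle of degree $d$ in the discrete cubical cohomology of $H$ assigns a charge to each $d$-dimensional layer of a configuration, and from one layer to the next this charge can change only through the boundary.
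A layer of side $n$ with charge of order $n^d$ therefore needs order $n$ steps to become constant.
For $d = 1$, this is the familiar argument by height functions \cite{Thu90,CM18}.

The difficulty is to reconcile such a cocycle with strong irreducibility.
One would like to add vertices to $H$ that interpolate between given patterns.
But new vertices create new cubes, on which the cocycle condition may fail.
They also create new patterns, which call for further vertices, and nothing suggests that this process ends in a finite graph.

We handle the first issue with the main idea of Carranza and Kapulkin's proof of the discrete homotopy hypothesis for $n$-types \cite{CK26}.
They glue graphs along double mapping cylinders so long that every cube of small dimension lies in one of the pieces; they call the resulting squares \emph{$n$-skeletal pushouts} and trace the underlying covering condition to \cite{BGJW21}.
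We glue many copies of a single labelled block of $\ZZ^d$ in this manner.
Every small cube of the resulting graph then comes from a cube in $\ZZ^d$, so the cocycle condition only has to be checked there.

The second issue is the reason for using many copies instead of two.
A vertex may lie in all the copies at once, but it needs only one of them.
Away from the pattern that we wish to preserve, we may thus withdraw a configuration from all but a bounded number of copies at each site.
The copies that have been vacated are then available for interpolation, and no further vertices are required.

Our construction is a discrete form of the fiberwise join of Milnor \cite{Mil56} and \v{S}varc \cite{Sva66}.
The cocycle on $\ZZ^d$ that we use comes from a chain map of Jamil, Staecker, and Ali \cite{JSA22}; we include a short proof of the case we need.
The closest result on dimension that we know of is due to Wang \cite{Wan26}, who shows that the class of finite graphs receiving a continuous homomorphism from the free part of the Bernoulli shift of $\ZZ^d$ changes with every $d$.
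That is a different property, but Wang's targets also record local patterns in order to limit the number of lattice directions a homomorphism can use.

We give two complements to the main theorem.
First, the problem as originally posed has a solution with twelve vertices, namely the suspension of length $3$ of the $5$-cycle.
Second, the dimensions at which strong irreducibility and block gluing are lost can be prescribed freely, subject only to the obvious inequality.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} recalls the mixing conditions and shows how a cocycle bounds the gap function from below.
Section~\ref{sec:joins} introduces fiberwise joins of graphs and proves an extension theorem for their configurations.
Section~\ref{sec:degree} constructs the cocycle, and Section~\ref{sec:main} combines these ingredients.
The two complements are in Section~\ref{sec:examples}.

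\section{Preliminaries} \label{sec:prelim}

This section fixes our conventions on homshifts and on cochains of graphs, and relates the two.

\subsection{Graphs and homshifts}

A \emph{graph} is a non-empty set with a symmetric relation $\sim$ in which every vertex has a neighbor.
Loops are allowed, as in \cite{CM18}, and a graph is \emph{reflexive} if every vertex has one.
A \emph{graph map} is a function preserving $\sim$.
In the product $G \times H$, two pairs are adjacent if they are adjacent in both coordinates.
We write $K_q$ for the loopless complete graph on $\{1, \dots, q\}$.

Distances in $\ZZ^d$ are measured in the $\ell^1$-norm $|\cdot|$; using the $\ell^\infty$-norm would only change constants.
We write $B(x,R)$ for the closed ball and $A^{+R}$ for $\bigcup_{x \in A} B(x,R)$.
Intervals are intervals of integers, and a \emph{block} is a product of finite intervals.

\begin{definition}
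Let $H$ be a finite graph and $U \subseteq \ZZ^d$.
We write $X_H(U)$ for the set of functions $f \colon U \to H$ such that $f(x) \sim f(y)$ whenever $|x-y| = 1$.
The \emph{homshift} of $H$ in dimension $d$ is $X^d_H := X_H(\ZZ^d)$, and its elements are \emph{configurations}.
\end{definition}

We say that $X^d_H$ \emph{glues} two sets $A, A' \subseteq \ZZ^d$ if, for all $f, f' \in X^d_H$, some configuration agrees with $f$ on $A$ and with $f'$ on $A'$.

\begin{definition} \leavevmode
\begin{enumerate}
\item $X^d_H$ is \emph{strongly irreducible} if, for some $R$, it glues any two sets at distance at least $R$.
It is \emph{block gluing} if the same holds for blocks.
\item The \emph{gap function} $\gamma^d_H(n)$ is the least $R \geq 1$ such that $X^d_H$ glues any two translates of $[0,n]^d$ at distance at least $R$, or $\infty$ if there is none.
\item $X^d_H$ has the \emph{finite extension property} with collar $R$ if, for every $A \subseteq \ZZ^d$ and $f \in X_H(A^{+R})$, some configuration agrees with $f$ on $A$.
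\end{enumerate}
\end{definition}

The last condition is that of \cite{BMP18}, with the non-edges of $H$ as the forbidden patterns.
It implies strong irreducibility.
Indeed, if $A$ and $A'$ are at distance at least $2R+2$, then the restrictions of $f$ to $A^{+R}$ and of $f'$ to $A'^{+R}$ together form an element of $X_H((A \cup A')^{+R})$.
Strong irreducibility implies block gluing, which implies that $\gamma^d_H$ is bounded.
Gluing two single sites shows that block gluing also forces $H$ to be connected and non-bipartite.

\begin{proposition} \label{formal}
Let $G$ and $H$ be finite graphs.
\begin{enumerate}
\item We have $\gamma^d_H \leq \gamma^{d+1}_H$. If $X^{d+1}_H$ is strongly irreducible or block gluing, then so is $X^d_H$.
\item We have $\gamma^d_{G \times H} = \max(\gamma^d_G, \gamma^d_H)$. The shift $X^d_{G \times H}$ is strongly irreducible, or block gluing, exactly when both $X^d_G$ and $X^d_H$ are. It has the finite extension property if both of them do.
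\end{enumerate}
\end{proposition}
\begin{proof}
Every $f \in X^d_H$ is the restriction to $\ZZ^d \times \{0\}$ of the configuration $(x,t) \mapsto f(x + te_1)$.
Hence $X^d_H$ glues $A$ and $A'$ whenever $X^{d+1}_H$ glues $A \times [0,n]$ and $A' \times [0,n]$, which gives (1).
Part (2) follows from $X_{G \times H}(U) = X_G(U) \times X_H(U)$, since both factors are non-empty.
\end{proof}

For $d \geq 2$, the \emph{walk graph} $H^d_{\walk}$ has vertex set $X^{d-1}_H$, with $f \sim g$ when $f(x) \sim g(x)$ for all $x$.
We use two known facts.

\begin{proposition} \label{known}
Let $H$ be finite, connected, and non-bipartite, and let $d \geq 2$.
\begin{enumerate}
\item $X^d_H$ is block gluing if and only if $H^d_{\walk}$ has finite diameter \cite[Prop.~4.1]{CM18}.
\item $\gamma^d_H(n) = O(n)$ \cite[\S 3]{CM18}; see also \cite[Lem.~2.7 and 2.8]{CGHO25}. \qed
\end{enumerate}
\end{proposition}

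\subsection{Cocycles and charge}

When a block is used as a graph, two of its points are adjacent if their distance is at most $1$; in particular, it is reflexive.
We write $Q^n$ for the block $\{0,1\}^n$.
An \emph{$n$-cube} of a reflexive graph $G$ is a graph map $\tau \colon Q^n \to G$.
Its face $\tau\partial_{i,\eps}$ is the $(n-1)$-cube obtained by setting the $i$-th coordinate equal to $\eps$.
A cube is \emph{degenerate} if it is independent of some coordinate.

\begin{definition}
A \emph{$d$-cocycle} on $G$ is an integer-valued function $c$ on the $d$-cubes of $G$ that vanishes on degenerate cubes and satisfies
\[ c(\partial\tau) := \sum_{i=1}^{d+1} (-1)^i \big( c(\tau\partial_{i,1}) - c(\tau\partial_{i,0}) \big) = 0 \]
for every $(d+1)$-cube $\tau$.
The \emph{charge} of $f \in X^d_G$ on $[0,n]^d$ is
\[ c_n(f) := \sum_{x \in [0,n-1]^d} c\big( f(x + \cdot) \big). \]
\end{definition}

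These are the cocycles of the complex dual to the discrete cubical chain complex of \cite{BCW14}.

\begin{proposition} \label{flux}
Let $d \geq 1$, and let $c$ be a $d$-cocycle on a finite reflexive graph $G$ with $|c| \leq 1$.
For all $f \in X^d_G$ and $n \geq 1$,
\[ \gamma^{d+1}_G(n) \geq \frac{|c_n(f)|}{2d\,n^{d-1}}. \]
\end{proposition}
\begin{proof}
Suppose $R := \gamma^{d+1}_G(n)$ is finite.
Since $G$ is reflexive, the function $(x,t) \mapsto f(x)$ and all constant functions are configurations.
Thus some $g \in X^{d+1}_G$ equals $f(x)$ on $[0,n]^d \times [-n,0]$ and is constant on $[0,n]^d \times [R,R+n]$.

Sum the cocycle identity over the restrictions of $g$ to the unit cubes of $[0,n]^d \times [0,R]$.
Each interior face occurs twice, with opposite signs.
The bottom faces contribute $\pm c_n(f)$, and the top faces are degenerate.
There remain $2d\,n^{d-1}R$ lateral faces, each contributing at most $1$ in absolute value.
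\end{proof}

\section{Fiberwise joins} \label{sec:joins}

We now define the gluing construction and prove its two basic properties.
Its length controls its cubes, and the number of its pieces makes its configurations extendable.
Throughout this section, $\Omega$ is a finite reflexive graph and $P \colon \Omega \to L$ is a function to a finite set of \emph{labels}.

\subsection{Cubes in a join}

\begin{definition}
Let $m, M \geq 1$.
The \emph{$M$-fold fiberwise join of length $m$} is the following finite reflexive graph $J = J_{m,M}(P)$.
A vertex $v$ consists of:
\begin{itemize}
\item a label $\ell(v) \in L$;
\item a \emph{depth} $t_s(v) \in [0,m]$ for each $s \in [1,M]$, with $\max_s t_s(v) = m$; and
\item a \emph{position} $p_s(v) \in \Omega$ for each $s$ with $t_s(v) > 0$, such that $P(p_s(v)) = \ell(v)$.
\end{itemize}
Two vertices $v$ and $w$ are adjacent if, for every $s$:
\begin{itemize}
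\item $|t_s(v) - t_s(w)| \leq 1$; and
\item $p_s(v) \sim p_s(w)$ whenever both positions are defined.
\end{itemize}
\end{definition}

\begin{example}
Let $M = 2$.
The pair of depths runs along the path from $(m,0)$ through $(m,m)$ to $(0,m)$.
Over each end of this path lies a copy of $\Omega$.
Over every other point lies the graph $\Omega \times_L \Omega$ of pairs with equal labels.
So $J$ is a version of the double mapping cylinder of length $2m$ of the projections
\[ \Omega \longleftarrow \Omega \times_L \Omega \longrightarrow \Omega . \]
In the cylinders of \cite[\S 2]{CK26}, an edge changes either the depth or the position.
Here it may change all coordinates at once, which will let us alter the depths of a configuration without moving its positions.
\end{example}

Let $U_s \subseteq J$ be the induced subgraph on which $t_s > 0$.
Then $p_s \colon U_s \to \Omega$ is a graph map, and $P p_s = \ell$ on $U_s$.

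\begin{lemma} \label{cubes}
If $n < m$, then every $n$-cube of $J$ has its image in some $U_s$.
\end{lemma}
\begin{proof}
Given $\tau \colon Q^n \to J$, choose $s$ with $t_s(\tau(0)) = m$.
Every vertex of $Q^n$ is within distance $n$ of $0$, so $t_s\tau \geq m - n > 0$.
\end{proof}

For $M = 2$, this is the criterion by which \cite[\S 2]{CK26} recognizes $n$-skeletal pushouts.
We use it in the following form.

\begin{corollary} \label{descent}
Let $c$ be an integer-valued function on the set of functions $Q^d \to L$, and suppose that $\sigma \mapsto c(P\sigma)$ is a $d$-cocycle on $\Omega$.
If $m \geq d+2$, then $\sigma \mapsto c(\ell\sigma)$ is a $d$-cocycle on $J$.
\end{corollary}
\begin{proof}
By Lemma~\ref{cubes}, every cube $\tau$ of $J$ of dimension $d$ or $d+1$ satisfies $\ell\tau = P(p_s\tau)$ for some $s$.
Here $p_s\tau$ is a cube of $\Omega$, and it is degenerate if $\tau$ is.
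Both conditions on a cocycle thus reduce to the same conditions on $\Omega$.
\end{proof}

\subsection{Extending configurations}

Call a function $\lambda \colon \ZZ^d \to L$ \emph{locally liftable} if, for every $x \in \ZZ^d$, there is $\varphi_x \in X_\Omega(B(x,m))$ with $P\varphi_x = \lambda$ on $B(x,m)$.
No compatibility between the different $\varphi_x$ is required.

\begin{theorem} \label{extension}
Let $M \geq (4m+1)^d$, and let $\lambda \colon \ZZ^d \to L$ be locally liftable.
Suppose $A \subseteq \ZZ^d$, possibly empty, and $f \in X_J(A^{+3m})$ satisfy $\ell f = \lambda$ on $A^{+3m}$.
Then there is $g \in X^d_J$ with $\ell g = \lambda$ and $g|_A = f|_A$.
\end{theorem}
\begin{proof}
Call a site \emph{old} if it lies in $A^{+2m}$, and \emph{new} otherwise.
We first assign an index to every site, then define the depths of $g$, and finally its positions.

\textit{Step 1.}
For each old site $x$, choose $s(x) \in [1,M]$ with $t_{s(x)}(f(x)) = m$.
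Next, enumerate the new sites.
Give each new site $x$ in turn an index $s(x)$ different from all those already assigned in $B(x,2m)$.
This is possible because the ball has at most $M$ points.
In the end:
\begin{equation} \label{apart}
\text{a new site $x$ is at distance $> 2m$ from $A$ and from every $x' \neq x$ with $s(x') = s(x)$.}
\end{equation}

\textit{Step 2.}
Fix $s$.
Let $E_s$ consist of $A$ and the old sites of index $s$, and let $F_s$ be the set of new sites of index $s$.
For $y \in \ZZ^d$, put
\begin{align*}
a_s(y) &:= \max \big( \{0\} \cup \{ t_s(f(x)) - |x-y| : x \in E_s \} \big), \\
b_s(y) &:= \max \big( \{0\} \cup \{ m - |x-y| : x \in F_s \} \big),
\end{align*}
and $T_s := \max(a_s, b_s)$.
Each $T_s$ takes values in $[0,m]$ and changes by at most $1$ between adjacent sites.
Taking $x = y$ shows that $T_{s(y)}(y) = m$ for every site $y$, old or new.

We claim that
\begin{equation} \label{below}
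a_s(y) > 0 \quad \Longrightarrow \quad y \in A^{+3m} \ \text{ and } \ t_s(f(y)) \geq a_s(y).
\end{equation}
Indeed, let $x \in E_s$ attain the maximum.
Then $x \in A^{+2m}$ and $|x-y| < m$, so a shortest path from $x$ to $y$ stays in $A^{+3m}$.
Along this path, $t_s f$ drops by at most $1$ at each step.

\textit{Step 3.}
The set $\{T_s > 0\}$ is the union of $\{a_s > 0\}$ and the balls $B(x,m-1)$ for $x \in F_s$.
The first of these pieces lies in $E_s^{+(m-1)}$.
By \eqref{apart}, distinct pieces are therefore disjoint, and no edge of the grid joins two of them.
Define $g(y)$ to have label $\lambda(y)$, depths $T_s(y)$, and positions
\[ p_s(g(y)) := \begin{cases}
p_s(f(y)) & \text{if } a_s(y) > 0, \\
\varphi_x(y) & \text{if } y \in B(x,m-1) \text{ with } x \in F_s.
\end{cases} \]
The first line is defined by \eqref{below}.
In both cases the position has label $\lambda(y)$, so $g(y)$ is a vertex of $J$.

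Suppose $y$ and $y'$ are adjacent sites at which $T_s$ is positive.
They lie in the same piece, so $p_s(g(y)) \sim p_s(g(y'))$, either because $f(y) \sim f(y')$ or because $\varphi_x(y) \sim \varphi_x(y')$.
Hence $g \in X^d_J$.

Finally, let $y \in A$.
Then $b_s(y) = 0$ by \eqref{apart}.
Since $y \in E_s$, we have $a_s(y) \geq t_s(f(y))$, and \eqref{below} gives equality.
So $g(y)$ and $f(y)$ have the same label, depths, and positions.
\end{proof}

\section{The degree cocycle} \label{sec:degree}

To apply Corollary~\ref{descent}, we need a function of the labels on a cube that is a cocycle on a block of $\ZZ^d$, no matter how the block is labelled.
Fix $d \geq 1$.
Recall that a bijective graph map $Q^d \to Q^d$ is an automorphism, and that each automorphism extends to an isometry of the solid cube.

\begin{definition}
Let $L$ be a set containing $Q^d$, and let $\sigma \colon Q^d \to L$ be a function.
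If $\sigma$ is an automorphism of $Q^d$, its \emph{degree} $\deg\sigma$ is $1$ or $-1$ according as it preserves or reverses orientation.
Otherwise, $\deg\sigma := 0$.
\end{definition}

The next lemma is a special case of the main result of \cite{JSA22}.

\begin{lemma} \label{degree}
The function $\deg$ is a $d$-cocycle on $Q^d$.
\end{lemma}
\begin{proof}
Degenerate cubes are not injective, so they have degree $0$.
Let $\tau \colon Q^{d+1} \to Q^d$ be a graph map, and give the facets of $Q^{d+1}$ their boundary orientations.
Up to a global sign, $\deg(\partial\tau)$ counts the facets that $\tau$ maps bijectively, with sign $1$ or $-1$ according to the effect on orientation.
If there are no such facets, we are done.
Composing $\tau$ with automorphisms changes only the global sign, so we may assume that $\tau(x,0) = x$ and that this bottom facet counts as $-1$.

Let $h := \tau(\cdot,1)$, so that the top facet counts as $\deg h$.
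Adding vertices of $Q^d$ modulo $2$ and putting $e_0 := 0$, we can write $h(x) = x + e_{u(x)}$ for a function $u \colon Q^d \to [0,d]$.
For $i \geq 1$, the vertices $h(x)$ and $h(x+e_i)$ differ by $e_i + e_{u(x)} + e_{u(x+e_i)}$.
They differ in at most one coordinate, so
\begin{equation} \label{rule}
\text{$u(x)$ and $u(x+e_i)$ are equal, or one of them is $i$.}
\end{equation}

For $j \geq 1$, call a face $F$ of $Q^d$ a \emph{$j$-face} if $x_j$ is constant on $F$ and $u = j$ on $F$.
The letter $j$ refers to this value, not to the dimension of $F$.
Consider a facet $F = \{x_j = \eps\}$ of $Q^d$.
The side facet $F \times \{0,1\}$ is mapped bijectively exactly when $F$ is a $j$-face.
In that case, the side facet and the bottom facet are mapped isometrically onto the same cube, and the two maps agree on $F \times \{0\}$.
The two facets induce opposite orientations on $F \times \{0\}$, so the side facet counts as $1$.
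Let $k$ be the number of facets of $Q^d$ that are $j$-faces for some $j$.
It remains to show that
\[ \deg h + k = 1 . \]

Suppose first that some facet $F$ is a $j$-face, and let $F' = h(F)$ be the opposite facet.
Every facet $\{x_i = \eps\}$ with $i \neq j$ meets $F$, so it is not an $i$-face.
If $F'$ is a $j$-face, then $h$ is a reflection and $k = 2$.
If not, then $h$ sends some vertex of $F'$ into $F' = h(F)$, so $h$ is not injective and $k = 1$.
The formula holds in both cases.

Now suppose $k = 0$.
If $u = 0$ everywhere, then $h$ is the identity and we are done.
Otherwise, some vertex is a $j$-face for some $j$.
Choose $j$ and a $j$-face $F$ so that $\dim F$ is as large as possible.
As $k = 0$, the codimension of $F$ is at least $2$.

Let $x_i$ be any coordinate other than $x_j$ that is constant on $F$.
By \eqref{rule}, the values of $u$ on $F + e_i$ lie in $\{i,j\}$.
No edge of $F + e_i$ has direction $i$ or $j$, so \eqref{rule} also shows that $u$ is constant there.
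The constant is not $j$, since $F \cup (F+e_i)$ would be a larger $j$-face.
Thus $F + e_i$ is an $i$-face, again of maximal dimension, and the same argument applies to it.

If a third coordinate $x_l$ were constant on $F$, then $F + e_i + e_l$ would be both an $l$-face and an $i$-face, which is impossible.
So $F$ has codimension $2$, and $u$ takes the values $j, i, j, i$ on
\[ F, \qquad F + e_i, \qquad F + e_i + e_j, \qquad F + e_j . \]
Hence $h$ is a quarter turn in the coordinates $i$ and $j$, and $\deg h = 1$.
\end{proof}

\begin{corollary} \label{block-cocycle}
Let $\Omega \subseteq \ZZ^d$ be a block, and let $P \colon \Omega \to L$ be any function to a set containing $Q^d$.
Then $\sigma \mapsto \deg(P\sigma)$ is a $d$-cocycle on $\Omega$.
\end{corollary}
\begin{proof}
For each unit cube $v + Q^d \subseteq \Omega$, define a graph map $r_v \colon \Omega \to Q^d$ by setting $r_v(x)_i = 0$ if $x_i \leq v_i$, and $r_v(x)_i = 1$ otherwise.
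By Lemma~\ref{degree}, each function $\sigma \mapsto \deg(r_v\sigma)$ is a cocycle.
It therefore suffices to prove that
\[ \deg(P\sigma) = \sum_v \deg\big(P(v + \cdot)\big) \deg(r_v\sigma) \]
for every $d$-cube $\sigma$ of $\Omega$.

If $\sigma$ is not injective, both sides vanish.
If it is injective, it sends each two-dimensional face to a $4$-cycle of the grid, that is, to a unit square.
So parallel edges go to parallel edges with the same orientation, and edges in different directions go to different directions.
Thus $\sigma$ is an isomorphism onto a unit cube $v + Q^d$.
Then $r_v\sigma$ is an automorphism and $P\sigma = P(v + \cdot) \circ r_v\sigma$, so the term indexed by $v$ equals $\deg(P\sigma)$.
For $w \neq v$, some coordinate of $r_w\sigma$ is constant, so the other terms vanish.
\end{proof}

\section{Main theorem} \label{sec:main}

We apply the preceding sections to a block that displays every possible local pattern of labels.

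\begin{construction} \label{the-graph}
Given $d \geq 1$, let
\[ L := Q^d \sqcup \{\ast\}, \qquad m := d+2, \qquad M := (4m+1)^d . \]
Choose a block $\Omega \subseteq \ZZ^d$ containing pairwise disjoint translates of $B(0,m)$, one for each function $B(0,m) \to L$.
Let $P \colon \Omega \to L$ reproduce each of these functions on its translate and take the value $\ast$ elsewhere.
Define $G_d := J_{m,M}(P)$.
\end{construction}

With this choice, every function $\lambda \colon \ZZ^d \to L$ is locally liftable, since we may take each $\varphi_x$ to be a translation.

\begin{theorem} \label{main}
For every $d \geq 1$, there is a finite connected non-bipartite graph $H$ such that:
\begin{enumerate}
\item $X^d_H$ has the finite extension property, and $X^e_H$ is strongly irreducible for all $e \leq d$; and
\item $\gamma^e_H(n) = \Theta(n)$ for all $e > d$. In particular, $X^{d+1}_H$ is not block gluing.
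\end{enumerate}
One may take $H$ to be the reflexive graph $G_d$ or the loopless graph $G_d \times K_{2d+1}$.
\end{theorem}
\begin{proof}
We begin with $G = G_d$.
Given $A \subseteq \ZZ^d$ and $f \in X_G(A^{+3m})$, extend $\ell f$ arbitrarily to a function $\lambda \colon \ZZ^d \to L$.
Theorem~\ref{extension} provides a configuration agreeing with $f$ on $A$.
So $X^d_G$ has the finite extension property with collar $3m$.
It follows that $G$ is connected and non-bipartite, and Proposition~\ref{formal} gives the rest of (1).

By Corollaries~\ref{descent} and~\ref{block-cocycle}, the function $c(\sigma) := \deg(\ell\sigma)$ is a $d$-cocycle on $G$.
For $x \in \ZZ^d$, let $\bar{x} \in \{0,1,2\}^d$ be its reduction modulo $3$, and put
\[ \lambda(x) := \begin{cases} \bar{x} & \text{if } \bar{x} \in Q^d, \\ \ast & \text{otherwise.} \end{cases} \]
Theorem~\ref{extension} with $A = \varnothing$ gives $f \in X^d_G$ with $\ell f = \lambda$.
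If $\bar{x} = 0$, then $\lambda(x + \cdot)$ is the identity of $Q^d$ and has degree $1$.
On every other unit cube, $\lambda$ takes the value $\ast$, so the degree is $0$.
Hence $c_n(f) = \lceil n/3 \rceil^d$, and Proposition~\ref{flux} yields
\[ \gamma^{d+1}_G(n) \geq \frac{n}{2d \cdot 3^d} . \]
The same bound holds in all dimensions $e > d$ by Proposition~\ref{formal}, and the matching upper bound is Proposition~\ref{known}.

For the loopless graph, note that every proper $(2d+1)$-coloring of a subset of $\ZZ^d$ extends to $\ZZ^d$, one site at a time.
So $X^d_{K_{2d+1}}$ has the finite extension property.
Propositions~\ref{formal} and~\ref{known} now give both claims for $G_d \times K_{2d+1}$.
\end{proof}

\begin{remark}
For $d \geq 2$, the collar in (1) cannot be $0$.
If it were, any $2d$ vertices of $H$ would have a common neighbor.
Given $f, f' \in X^d_H$, we could then build a layer adjacent to both, on any finite block, in lexicographic order: each site has at most $d + 2 \leq 2d$ neighbors already filled.
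By compactness, $H^{d+1}_{\walk}$ would have diameter at most $2$, and $X^{d+1}_H$ would be block gluing.
\end{remark}

\section{Explicit examples and critical dimensions} \label{sec:examples}

The graphs $G_d$ are very large.
We first show that a small graph suffices if one asks only for block gluing in the plane.
We then determine all the ways in which strong irreducibility and block gluing can depend on the dimension.

\subsection{A graph with twelve vertices}

The \emph{prism} is the reflexive graph on $\ZZ/5 \times \{0,1\}$ with edges $(i,h) \sim (i+1,h)$ and $(i,0) \sim (i,1)$.
Let $S$ be the reflexive graph obtained from it by adding a pole $\mathsf{s}$ adjacent to every $(i,0)$ and a pole $\mathsf{n}$ adjacent to every $(i,1)$.
This is the double mapping cylinder denoted $\Sigma_3 C_5$ in \cite{CK26}.

\begin{theorem}
The shift $X^2_S$ is block gluing, while $\gamma^3_S(n) \geq n/120$.
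\end{theorem}
\begin{proof}
We join each $f \in X^1_S$ to the constant configuration $\mathsf{s}$ by three steps in $S^2_{\walk}$.
A maximal run of the symbol $\mathsf{n}$ in $f$ is bordered by at most two vertices, each of the form $(i,1)$.
They have a common neighbor $(j,1)$, because the $5$-cycle has diameter $2$.
In the first step, replace every entry of the run by $(j,1)$, for all runs at once.
In the second, replace each $(i,1)$ by $(i,0)$.
In the third, replace everything by $\mathsf{s}$.
By Proposition~\ref{known}, $X^2_S$ is block gluing.

Next, we show that $\deg$ is a $2$-cocycle on $S$, where $Q^2 \subseteq S$ is the square $\{0,1\} \times \{0,1\}$.
Let $S'$ be obtained from $S$ by deleting $(3,0)$ and $(3,1)$.
If a $3$-cube has a face of non-zero degree, then each of its vertices is adjacent to a vertex of $Q^2$, so the cube lies in $S'$.
It thus suffices to work in $S'$.
Extend the identity of $Q^2$ to a graph map $r \colon S' \to Q^2$ by
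\[ r(4,h) = (0,h), \qquad r(2,h) = (1,h), \qquad r(\mathsf{s}) = (0,0), \qquad r(\mathsf{n}) = (0,1) . \]
Suppose $\sigma$ is a $2$-cube of $S'$ such that $r\sigma$ is an automorphism.
Each vertex of $\sigma$ lies on an edge along which the second coordinate of $r$ changes, so no vertex of $\sigma$ is a pole.
Each also lies on an edge of $\sigma$ along which the first coordinate changes, and this edge must join $(0,h)$ to $(1,h)$.
So $\sigma = r\sigma$.
Consequently $\deg\sigma = \deg(r\sigma)$ for every $2$-cube of $S'$, and Lemma~\ref{degree} applies.

Finally, define $f \in X^2_S$ by letting $f(x,y)$ be
\[ (x,0), \quad (x,1), \quad \mathsf{n}, \quad (0,1), \quad (0,0), \quad \mathsf{s} \]
for $y \equiv 0, 1, \dots, 5 \pmod 6$, respectively.
The unit square at $(x,y)$ has degree $1$ if $5 \mid x$ and $6 \mid y$, and degree $0$ otherwise.
The charge on $[0,n]^2$ is therefore at least $n^2/30$, and Proposition~\ref{flux} completes the proof.
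\end{proof}

\subsection{Prescribing the critical dimensions}

For a finite connected non-bipartite graph $H$, put
\begin{align*}
a(H) &:= \sup \{ d : X^d_H \text{ is strongly irreducible} \}, \\
b(H) &:= \sup \{ d : X^d_H \text{ is block gluing} \}.
\end{align*}
By Proposition~\ref{formal}, these two numbers determine the dimensions in which the two conditions hold.
Any two vertices of $H$ are joined by walks of all large lengths, so $X^1_H$ is strongly irreducible.
Thus $1 \leq a(H) \leq b(H) \leq \infty$.

\begin{theorem}
For all $1 \leq a \leq b \leq \infty$, there is a finite connected non-bipartite graph $H$ with $a(H) = a$ and $b(H) = b$.
\end{theorem}
\begin{proof}
By Proposition~\ref{formal}, the pair of invariants of a product is the coordinatewise minimum of the pairs of its factors.
The pair $(b,b)$ is realized by $G_b$ when $b$ is finite, and by a single loop when $b = \infty$.
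It remains to realize $(a,\infty)$ for finite $a$.

For $a \geq 2$, take $K_{a+2}$.
For $d \geq 2$, the shift $X^d_{K_q}$ is strongly irreducible if and only if $q \geq d+2$ \cite{ABCMS21}, so $a(K_{a+2}) = a$.
We recall why it is block gluing in every dimension.
Any proper coloring is adjacent in the walk graph to one that uses only $1, 2$ on even sites and only $3, 4$ on odd sites.
Every coloring of the latter kind is adjacent to the coloring by $3$ on even sites and $1$ on odd sites.
So the walk graph has diameter at most $4$.

For $a = 1$, take the graph $C$ obtained from $S$ by deleting $\mathsf{n}$.
In any dimension, replacing each $(i,1)$ by $(i,0)$ and then everything by $\mathsf{s}$ joins a configuration to a constant one in the walk graph.
So $b(C) = \infty$.
Now consider the configuration $f(x,y) = (x,1)$ in $X^2_C$.
We claim that any $g \in X^2_C$ agreeing with $f$ on the boundary of a square agrees with $f$ inside it.

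Suppose the two agree on one row of the square.
On the next row, $g$ avoids $\mathsf{s}$, and its first coordinate is $x + \delta(x)$ with $\delta(x) \in \{-1,0,1\}$.
Adjacency along that row forces $\delta(x+1) \leq \delta(x)$.
Since $\delta$ vanishes at both ends, it vanishes throughout.
Every edge of the row then changes the first coordinate, so the second coordinate is constant and equal to $1$.
The claim follows by induction.
Hence no configuration agrees with $f$ on the boundary of a large square and takes the value $\mathsf{s}$ at its center, and so $a(C) = 1$.
\end{proof}

\end{document}
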